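# A sharp Berry–Esseen bound for the error of Oja's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunde, Sarkar and Ward showed that the $\sin^2$ error of Oja's algorithm, divided by the step size $\eta$, is asymptotically a weighted $\chi^2$ variable. We prove a finite-sample bound on the Kolmogorov distance between the two laws, assuming ten moments of the data. Its main term is dimension-free, and is of order $\eta^{1/4}$ for well-conditioned problems with bounded trace. The bound is optimal in two senses. It is attained up to a constant by bounded data. It also locates the exact threshold in the Gaussian spiked model, where the approximation holds if and only if $\eta d^{3/2}\to0$. The same bound holds for principal subspaces of fixed rank and for an online multiplier bootstrap.

## 1 Introduction

Principal component analysis (PCA) is routinely applied to data that can be read only once, in dimensions where a covariance matrix cannot be stored. Oja's algorithm [14] handles this setting by keeping one unit vector and updating it after each observation:

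$$w_t=\frac{(I+\eta X_tX_t^T)w_{t-1}}{\|(I+\eta X_tX_t^T)w_{t-1}\|}.\tag{1}$$

The $X_t\in\mathbb R^d$ are IID, and $\hat v_1=w_n$ estimates the leading eigenvector $v_1$ of $\Sigma=\mathbb EXX^T$. A confidence statement requires the distribution of the error. Lunde, Sarkar and Ward [12] showed that $\sin^2(\hat v_1,v_1)/\eta$ is asymptotically a weighted $\chi^2$ variable. We ask how accurate this approximation is and where it stops being valid.

**Contribution:**

1. We prove a Berry–Esseen bound for the $\sin^2$ error (Theorem 1). Its main term has no logarithmic factor, and it needs neither sub-Gaussian tails nor a rank condition on the limiting covariance.
2. We prove matching lower bounds (Theorem 3). At the usual step size $\eta\asymp(\log n)/n$, the worst-case rate for well-conditioned problems with bounded trace is $((\log n)/n)^{1/4}$. In the spiked model, the threshold is $d\asymp(n/\log n)^{2/3}$.
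3. We obtain the same upper bound for subspaces of fixed rank (Corollary 1) and for an online bootstrap (Theorem 2).

**Prior analysis of Oja's algorithm.** Jain et al. [10] obtained near-optimal bounds on the size of the error. The distributional theorem of [12] requires $\eta=o(n^{-2/3})$, and $d=o(n^{1/4})$ in the Gaussian spiked model. Kumar, Pandey and Sarkar [11] treat individual entries of $\hat v_1$.

The closest work is by Xu and Li [16]. For sub-Gaussian data they prove the weighted $\chi^2$ approximation and bootstrap consistency in general rank, reaching $d^{3/2}=o(n)$ up to logarithmic factors. Their theorems for the $\sin^2$ error are asymptotic, with sufficient conditions. Like them, we linearize in tangent coordinates, but we carry the expansion to second order. Our passage to higher rank uses the exterior-power embedding of Pham, Rinaldo and Sarkar [15].

**The bootstrap and quadratic forms.** Online multiplier bootstraps appear in [6, 12, 16]. The proof in [12] uses the Gaussian approximation for squared norms in [17]. Rates for Euclidean balls are given in [5], and recently in [13] under a rank condition and in [18] in terms of whitened moments. Without spectral conditions, quadratic statistics can converge slowly [9]; see also [19]. We need a bound that has no spectral condition and tolerates a nonlinear remainder, and we prove one as Proposition 1.

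Section 2 sets up notation, Section 3 gives the upper bounds, and Section 4 gives the lower bounds. Complete proofs are in the Supplement.

## 2 Preliminaries

We replace $X_tX_t^T$ in (1) by IID copies $A_t$ of any positive semidefinite random matrix $A$ with mean $\Sigma$. Thus

$$B_n=(I+\eta A_n)\cdots(I+\eta A_1),\qquad \hat v_1=B_nu_0/\|B_nu_0\|,$$

where $u_0$ is uniform on the sphere and independent of the data. The eigenvalues of $\Sigma$ are $\lambda_1>\lambda_2\ge\dots\ge\lambda_d$, with eigenvectors $v_j$. Put $\gamma=\lambda_1-\lambda_2$ and $P_\perp=I-v_1v_1^T$.

We write $\|Y\|_p=(\mathbb E\|Y\|^p)^{1/p}$, and $d_K$ for Kolmogorov distance. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

Let $\xi=P_\perp Av_1$ and $\mathbb M=\mathbb E\xi\xi^T$. The limiting covariance is given in the basis $v_2,\dots,v_d$ by

$$\mathbb V_{jl}=\frac{\mathbb M_{jl}}{2\lambda_1-\lambda_j-\lambda_l},\qquad f=\|\mathbb V\|_F .$$

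With suprema over unit vectors, define

$$\sigma=\sup\|u^TAu'\|_5,\quad \nu_p=\sup\|Au\|_p,\quad \nu=\nu_5,\quad \mu=\|\xi\|_5,\quad \mu_*=\min(\sigma,\mu).$$

Then $\gamma\le\lambda_1\le\sigma\le\nu$ and $\mu\le\nu$. Since $\mathbb V=\int_0^\infty e^{-s(\lambda_1I-\Sigma)}\mathbb Me^{-s(\lambda_1I-\Sigma)}ds$, we also have

$$f\le\operatorname{tr}\mathbb V\le\mu^2/\gamma,\qquad \|\mathbb V\|\le\mu_*^2/\gamma.\tag{2}$$

### 2.1 The Hoeffding decomposition

A square-integrable function $R$ of independent variables has *degree at most $j$* if it is a sum of functions of at most $j$ variables each. Group the variables into classes, and take the Hoeffding decomposition with respect to the classes. This gives $R=\sum_{|J|\le j}R_J$, where $R_J$ depends only on the classes in $J$. Orthogonality gives $\|R_J\|_2\le\|R\|_2$.

### 2.2 Online bootstrap for streaming PCA

A bootstrap replicate $v_1^*$ is obtained by running the algorithm from the same $u_0$ on the matrices $A_t^*=(1+\varepsilon_t)A_t$, where the $\varepsilon_t$ are independent uniform signs. Each observation is therefore either skipped or given a double step. This scheme is of the type in [6, 16] and differs from the Gaussian scheme of [12]. We write $P^*$ for probability given the data and $u_0$.

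## 3 Main results

### 3.1 Central limit theorem for the error of Oja's algorithm

The main term of our bound is governed by

$$\Delta=\frac{\eta\nu^2\mu^2}{\gamma^2f},\qquad \delta=\Delta+\Big(\frac{\Delta\,\mu_*^2}{\gamma f}\Big)^{1/2}.$$

Two further terms account for the random start and for rare excursions away from $v_1$:

$$\beta_n=\Big(\frac{d\mu^2}{\eta\gamma f^2}\Big)^{1/10}e^{-n\eta\gamma/6},\qquad \pi_n=n\eta\gamma\,\inf_{p\ge2}\Big(\frac{C_0\,p\,\eta\nu_p^2}{\gamma}\Big)^{p/2}.$$

Here $C_0$ is a sufficiently large universal constant.

**Theorem 1.** *Suppose that $f>0$ and $\nu<\infty$, and let $Z\sim N(0,\mathbb V)$. Let $T=\sin^2(\hat v_1,v_1)$, or more generally let $T$ be any random variable between $\sin^2(\hat v_1,v_1)$ and $\tan^2(\hat v_1,v_1)$. Then, for all $n$, $d$ and $\eta>0$,*

$$d_K\big(T/\eta,\ \|Z\|^2\big)\le C\big(\sqrt\delta+\beta_n+\pi_n\big).$$

**Remark 1 (Size of the main term).** Let $A=XX^T$, with $\lambda_1=1$, $\gamma\ge c$, $\eta\le1$, and $\|u^TX\|_{10}\le C\|u^TX\|_2$ for all $u$. Put $\mathsf t=\sum_{j\ge2}\lambda_j$ and $d_{\rm eff}=\mathsf t^2/\|\mathbb M\|_F^2$. Then $\sigma\le C$, $\mu^2\le C\mathsf t$, $\nu^2\le C(1+\mathsf t)$ and $f\asymp\|\mathbb M\|_F$. Hence

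$$\delta\le C\big(\sqrt{\eta\,d_{\rm eff}}+\eta\,\mathsf t\sqrt{d_{\rm eff}}\big).$$

**Remark 2 (Comparison with previous work).** In the setting of Remark 1, the theorem of [16] requires sub-Gaussian data and

$$\eta\,d_{\rm eff}^{3/2}\log^3n\to0,\qquad \eta\,\mathsf t\,d_{\rm eff}\log^3n\to0.$$

We save a factor $\sqrt{d_{\rm eff}}\log^3n$ in each condition. For example, for Gaussian data with a flat tail spectrum and $\mathsf t=1$, the admissible dimension rises from about $\eta^{-2/3}$ to $o(\eta^{-1})$.

**Remark 3 (Range of step sizes).** For a fixed law with $\nu<\infty$, taking $p=5$ gives $\pi_n=O(n\eta^{7/2})$. For a fixed sub-Gaussian law, $\nu_p=O(p)$, so $\pi_n\le n\eta\gamma\exp(-c\eta^{-1/3})$ for small $\eta$. The bound is then $O(\eta^{1/4})$ throughout $C(\log n)/n\le\eta\le c/\log^3n$. The constants in this remark depend on the law.

**Remark 4 (Moments and covariance).** If $\sigma,\nu,\mu$ are defined by $L^4$ norms, the proof gives $\delta^{2/5}$ in place of $\sqrt\delta$. So eight moments of $X$ suffice for convergence. These hypotheses are not nested with those of [12], which assumes six moments of $\xi$ but only two of $\|A-\Sigma\|$. The proof also allows the covariance $\bar{\mathbb V}_n$ of [12] in place of $\mathbb V$.

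Now let $A=XX^T$ and $\gamma=\lambda_k-\lambda_{k+1}>0$. The rank-$k$ algorithm is $U_t=\mathrm{QR}(U_{t-1}+\eta A_tU_{t-1})$, started from a uniformly random frame. Let $U_*=(v_1,\dots,v_k)$, and define

$$\xi=(v_j^TAv_i)_{i\le k<j},\qquad \mathbb V_{(ij),(i'j')}=\frac{\mathbb E\,\xi_{ij}\xi_{i'j'}}{\lambda_i-\lambda_j+\lambda_{i'}-\lambda_{j'}}.$$

**Corollary 1.** *With these definitions, and with $\sigma,\nu_p,d$ replaced by $k\sigma,\sqrt k\,\nu_p,d^k$, the bound of Theorem 1 holds for $T=\|\sin\Theta(U_n,U_*)\|_F^2$. The constant $C$ depends only on $k$.*

The probabilistic core of Theorem 1 is the following statement.

**Proposition 1.** *Let $\Omega_1,\dots,\Omega_n$ be independent, and let $\zeta_i$ be a centered random vector depending only on $\Omega_i$. Put $S=\sum_i\zeta_i$ and $L_j=\sum_i\mathbb E\|\zeta_i\|^j$. Suppose that $V=\operatorname{Cov}(S)$ has $\|V\|_F=1$, and let $Z\sim N(0,V)$. If $R_1$ has degree at most three in the $\Omega_i$ and $R_0$ is any random variable, then*

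$$d_K\big(\|S\|^2+R_1+R_0,\|Z\|^2\big)\le C\Big[L_4^{1/4}+L_5^{1/6}+\|R_1\|_2^{1/2}+\|R_0\|_1^{1/2}+(\|V\|\,\|R_0\|_1)^{1/3}\Big].$$

*The first two terms may be replaced by $L_4^{1/5}$.*

*Proof sketch for Theorem 1.* The details are in Supplement Sections A and B.

1. The run from $u_0$ merges with the run from $v_1$, except on an event of small probability.
2. The run from $v_1$ is proportional to $v_1+z_n$, where $z_n$ is a linear term $\ell_n$, plus a quadratic term $q_n$, plus a smaller remainder.
3. In high dimension $\ell_n$ and $q_n$ are nearly orthogonal. Their inner product has degree three and is much smaller than the Cauchy–Schwarz bound.
4. Proposition 1 applies with $S=\ell_n/\sqrt\eta$ and $R_1=2\langle\ell_n,q_n\rangle/\eta$.

### 3.2 Bootstrap consistency

**Theorem 2.** *Under the assumptions of Theorem 1, let $T^*$ lie between $\sin^2(v_1^*,\hat v_1)$ and $\tan^2(v_1^*,\hat v_1)$. Then*

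$$\mathbb E\sup_{r}\big|P^*(T^*/\eta\le r)-P(T/\eta\le r)\big|\le C\big(\sqrt\delta+\beta_n+\pi_n\big).$$

*In the setting of Corollary 1, the same holds for $T^*=\|\sin\Theta(U_n^*,U_n)\|_F^2$, with $C$ depending on $k$.*

## 4 Sharpness of the weighted $\chi^2$ approximation

In this section $A=XX^T$ and $T=\sin^2(\hat v_1,v_1)$.

**Theorem 3.**

*(a) Let $1\le m\le c\eta^{-1/2}$ and $C\log(1/\eta)\le n\eta\le\eta^{-1/2}$. There is a bounded centered vector $X$, in dimension $\lceil\eta^{-4}\rceil+2$, with $\lambda_1=2$, $\gamma=1$ and $\operatorname{tr}\Sigma=m+3$, such that*

$$\delta\asymp m\sqrt\eta,\qquad d_K(T/\eta,\|Z\|^2)\asymp\sqrt\delta .$$

*(b) Let $X\sim N(0,\operatorname{diag}(2,1,\dots,1))$, so that $\|Z\|^2\sim\chi^2_{d-1}$. Suppose that $d\to\infty$, $\eta d\to0$ and $\beta_n+\pi_n\to0$. Then*

$$d_K(T/\eta,\chi^2_{d-1})\to0\quad\Longleftrightarrow\quad\eta d^{3/2}\to0 .$$

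Take $\eta=C(\log n)/n$. For $m=1$, the example in (a) satisfies the hypotheses of [12], so the worst-case rate in their theorem is no better than $((\log n)/n)^{1/4}$. By (b), for dimensions $d\to\infty$ with $d\le n^{0.9}$, the approximation is valid exactly when $d=o((n/\log n)^{2/3})$. The estimator remains consistent beyond this threshold, but the approximating law has the wrong center.

## 5 Discussion

Theorems 1 and 3 determine the worst-case accuracy of the weighted $\chi^2$ approximation as a function of $\delta$, and its exact range in the spiked model. Three limitations remain.

- We could not remove $\pi_n$, so the bound says nothing when $\eta$ is fixed and $n\to\infty$.
- The rate is optimal in the worst case only. A covariance $\mathbb V$ with many comparable eigenvalues may allow a faster one.
- The factor $d^k$ in Corollary 1 requires a step size larger than that of [16] by a factor depending on $k$.

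# Supplementary Material

Section A proves Theorem 1 and Corollary 1, and Section B proves Proposition 1. Sections C and D prove Theorems 2 and 3. For covariance matrices we write $\mathsf d(V,\tilde V)=\|V-\tilde V\|_F+|\operatorname{tr}(V-\tilde V)|$.

## A Central limit theorem for Oja's algorithm

Put $\epsilon=\eta\nu^2/\gamma$, $\epsilon_\mu=\eta\mu^2/\gamma$ and $\epsilon_*=\eta\mu_*^2/\gamma$. The definitions and (2) give

$$\eta\lambda_1\le\eta\nu\le\epsilon,\qquad \eta f\le\epsilon_\mu\le\epsilon\le\Delta=\frac{\epsilon\epsilon_\mu}{\eta f},\qquad \delta-\Delta=\frac{\sqrt{\epsilon\epsilon_\mu\epsilon_*}}{\eta f}.$$

Throughout this section $\epsilon,\beta_n,\pi_n$ are below a small universal constant, since otherwise Theorem 1 is trivial. The smallness of $\beta_n$ forces $n\eta\gamma\ge1$.

Let $\bar\eta=\eta/(1+\eta\lambda_1)$. Let $D$ be the restriction of $(I+\eta\Sigma)/(1+\eta\lambda_1)$ to $v_1^\perp$, and put $\varrho=\|D\|=1-\bar\eta\gamma$. Define

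$$\xi_t=P_\perp A_tv_1,\qquad a_t=v_1^T(A_t-\Sigma)v_1,\qquad F_t=P_\perp(A_t-\Sigma)P_\perp-a_tD.$$

These are centered. For unit vectors $u,u'\perp v_1$,

$$\|u^T\xi_t\|_5\le\mu_*,\qquad \|F_tu\|_5\le4\nu,\qquad \|u^TF_tu'\|_5\le4\sigma.$$

Write $\bar z=z\mathbf 1\{\|z\|\le1\}$. Starting from $z_0=0$, define

$$b_t=a_t+\xi_t^T\bar z_{t-1},\qquad \psi_t=\xi_t+F_t\bar z_{t-1}-(\xi_t^T\bar z_{t-1})D\bar z_{t-1},$$

$$z_t=Dz_{t-1}+\frac{\bar\eta\,\psi_t}{\max(1+\bar\eta b_t,\,1/2)}.$$

Let $\mathcal E_0$ be the event that $\|z_t\|\le1$ and $\bar\eta b_t\ge-1/2$ for all $t\le n$. On $\mathcal E_0$, induction on $t$ gives

$$B_tv_1=c_t(v_1+z_t),\qquad c_t=\prod_{j\le t}(1+\eta\lambda_1)(1+\bar\eta b_j).\tag{A.1}$$

Finally, starting from zero, define

$$\ell_t=D\ell_{t-1}+\bar\eta\xi_t,\qquad q_t=Dq_{t-1}+\bar\eta F_t\ell_{t-1}-\bar\eta^2\mathbb E[a_t\xi_t].$$

### A.1 Proof of Theorem 1

Assume also that $\delta\le c$. We use Lemmas A.1–A.3 below. Put $\theta_0=\beta_n^3\eta f/\sqrt{\epsilon_\mu}$, so that $\theta_0\le\beta_n^3\sqrt{\epsilon_\mu}$. There is an event $\mathcal E$ with

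$$P(\mathcal E^c)\le C(\epsilon+\beta_n+\pi_n)$$

on which $\|z_n\|\le1/4$ and $\sin(\hat v_1,v_1+z_n)\le\theta_0$.

The sine is a metric on lines, and $\tan^2-\sin^2\le2\sin^4$ when $\sin^2\le1/2$. So on $\mathcal E$,

$$\big|T-\|z_n\|^2\big|\le C\big(\|z_n\|^4+\theta_0\|z_n\|+\theta_0^2\big).$$

Put $S=\ell_n/\sqrt\eta$ and $R_1=2\langle\ell_n,q_n\rangle/\eta$. Put $R_0=(T/\eta-\|S\|^2-R_1)\mathbf 1_{\mathcal E}$. Then $R_1$ has degree at most three in the $A_t$, and Lemmas A.1 and A.2 give

$$\|R_1\|_2\le C\delta f,\qquad \|R_0\|_1\le C(\Delta+\beta_n^3)f.\tag{A.2}$$

We have $S=\sum_t\zeta_t$, with $\zeta_t=\bar\eta\,\eta^{-1/2}D^{n-t}\xi_t$. Let $V_n=\operatorname{Cov}(S)$ and $\gamma_j=\lambda_1-\lambda_j$. Summing a geometric series gives

$$(V_n)_{jl}=\mathbb V_{jl}\,\frac{\bar\eta}{\eta}\,\frac{1-(1-\bar\eta\gamma_j)^n(1-\bar\eta\gamma_l)^n}{1-\bar\eta\gamma_j\gamma_l/(\gamma_j+\gamma_l)}=\mathbb V_{jl}\big(1+O(\epsilon+e^{-5n\eta\gamma/3})\big).$$

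By (2), it follows that

$$\mathsf d(V_n,\mathbb V)\le C(\Delta+\beta_n^{10})f.\tag{A.3}$$

In particular $\|V_n\|_F\asymp f$. The same bound holds for $\bar{\mathbb V}_n=(\eta/\bar\eta)^2V_n$.

Since $\nu\mu_*\ge\sigma\mu\ge\gamma\mu$, we have $\delta\ge\sqrt{\eta/\gamma}\,\mu^2/f$. Using also $\gamma f\le\mu^2$,

$$L_4\le C\eta\mu^4/\gamma\le C\delta^2f^2,\qquad L_5\le C\eta^{3/2}\mu^5/\gamma\le C\delta^3f^{5/2}.\tag{A.4}$$

Finally, $\|V_n\|\le C\min(f,\mu_*^2/\gamma)$, so

$$\|V_n\|\,\|R_0\|_1\le C(\delta^2+\beta_n^3)f^2.\tag{A.5}$$

Apply Proposition 1 after dividing $T/\eta$ by $\|V_n\|_F$. Then replace $V_n$ by $\mathbb V$, using (A.3) and Lemma B.1(a), and add $P(\mathcal E^c)$. This proves the theorem. The lemmas use only fourth moments, so the last sentence of Proposition 1 gives Remark 4. ∎

### A.2 Supporting lemmas

We use the following smoothness inequality [8]. For Euclidean random vectors with $\mathbb E[M\mid Y]=0$, and for $p\ge2$,

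$$\|Y+M\|_p^2\le\|Y\|_p^2+(p-1)\|M\|_p^2.$$

Suppose that $y_t=Dy_{t-1}+M_t+G_t$ and $y_0=0$, where the $M_t$ are martingale differences. We call $G_t$ the drift. Treating the two inputs separately gives

$$\max_t\|y_t\|_p\le C\sqrt{\frac p{\eta\gamma}}\max_t\|M_t\|_p+\frac C{\eta\gamma}\max_t\|G_t\|_p.\tag{A.6}$$

Given the past, $b_t$ and $\psi_t$ are centered, with $L^4$ norms at most $3\sigma$ and $\mu+5\nu\|\bar z_{t-1}\|$. The vector $N_t=z_t-Dz_{t-1}-\bar\eta\psi_t$ is a scalar multiple of $\psi_t$, and

$$\|N_t\|\le\bar\eta\|\psi_t\|\min(1,2\bar\eta|b_t|),\qquad \|N_t+\bar\eta^2b_t\psi_t\|\le C\eta^3b_t^2\|\psi_t\|.\tag{A.7}$$

**Lemma A.1 (Stability).** *We have $\|z_t\|_4\le C\sqrt{\epsilon_\mu}$ and $P(\mathcal E_0^c)\le C\pi_n$. If $p\ge2$ and $\epsilon_p:=\eta\nu_p^2/\gamma\le1$, then $\|z_t\|_p\le C\sqrt{p\epsilon_p}$.*

*Proof.* The recursion for $z_t$ has drift $G_t=\mathbb E_{t-1}N_t$ and martingale part $M_t=\bar\eta\psi_t+N_t-G_t$. With $x=\max_{t\le n}\|z_t\|_4$, (A.7) gives

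$$\|M_t\|_4\le C\eta(\mu+\nu x),\qquad \|G_t\|_4\le C\eta^2\sigma(\mu+\nu x).$$

By (A.6), $x\le C\sqrt{\epsilon_\mu}+C\sqrt\epsilon\,x$, which proves the first claim. Since $\|\bar z\|\le1$, we also have $\|M_t\|_p\le C\eta\nu_p$ and $\|G_t\|\le C\eta^2\nu_p^2$. These give the last claim.

To bound $P(\mathcal E_0^c)$ we may assume $\epsilon_p\le1$, since other values of $p$ give a trivial bound. Divide time into at most $2n\eta\gamma$ blocks of length $\lceil1/(\eta\gamma)\rceil$. In a block, stop $z_t$ when its norm first exceeds one. The stopped process obeys the same recursion, with the inputs switched off and $D$ replaced by $I$ after stopping. By smoothness, its final value has $L^p$ norm at most

$$C\sqrt{p\epsilon_p}+C\sqrt{p/(\eta\gamma)}\,\eta\nu_p+C\epsilon_p\le C\sqrt{p\epsilon_p}.$$

An exit in that block therefore has probability at most $(Cp\epsilon_p)^{p/2}$. Also,

$$\sum_tP(\bar\eta b_t<-1/2)\le n(6\eta\nu_p)^p\le n\eta\gamma(36\epsilon_p)^{p/2}.$$

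Sum these bounds and optimize over $p$. ∎

**Lemma A.2 (Second-order expansion).** *Let $\rho_t=z_t-\ell_t-q_t$. Then*

$$\|\ell_t\|_4\le C\sqrt{\epsilon_\mu},\quad \|q_t\|_2\le C\sqrt{\epsilon\epsilon_\mu},\quad \|\rho_t\|_2\le C\epsilon\sqrt{\epsilon_\mu},\quad \|\langle\ell_n,q_n\rangle\|_2\le C\sqrt{\epsilon\epsilon_\mu\epsilon_*}.$$

*Proof.* The first two bounds follow from (A.6) and $\|\mathbb Ea_t\xi_t\|\le2\sigma\mu$. Omitting the index $t-1$ on $\bar z$ and $\ell$, we have

$$\rho_t=D\rho_{t-1}+\bar\eta\big[F_t(\bar z-\ell)-(\xi_t^T\bar z)D\bar z\big]+N_t+\bar\eta^2\mathbb E[a_t\xi_t].$$

The martingale part has $L^2$ norm at most

$$C\big(\eta\nu\|\bar z-\ell\|_2+\eta\nu\epsilon_\mu+\eta^2\sigma\mu\big).$$

Here $\|\bar z-\ell\|_2\le\|z\|_4^2+\|q\|_2+\|\rho\|_2$.

The vector $b_t\psi_t-a_t\xi_t=(\xi_t^T\bar z)\xi_t+b_t(\psi_t-\xi_t)$ has conditional mean of norm at most $C\sigma\nu\|\bar z\|$. By (A.7), the drift therefore has $L^2$ norm at most $C(\eta^2\sigma\nu\sqrt{\epsilon_\mu}+\eta^3\sigma^2\mu)$. Now (A.6) gives

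$$\max_t\|\rho_t\|_2\le C\epsilon\sqrt{\epsilon_\mu}+C\sqrt\epsilon\max_t\|\rho_t\|_2,$$

which proves the third bound.

For the last bound, note that $\|\operatorname{Cov}(\ell_t)\|\le C\epsilon_*$. The deterministic vector $\mathbb Eq_n$ thus contributes at most $C\sqrt{\epsilon\epsilon_\mu\epsilon_*}$. With $\tilde q=q-\mathbb Eq$, telescoping gives

$$\langle\ell_n,\tilde q_n\rangle=\sum_t\Big(\bar\eta\,\xi_t^TD^{2(n-t)+1}\tilde q_{t-1}+\bar\eta\,\ell_{t-1}^TD^{2(n-t)+1}F_t\ell_{t-1}+\bar\eta^2\xi_t^TD^{2(n-t)}F_t\ell_{t-1}\Big).$$

We bound the three sums in $L^2$.

- The first is a sum of martingale differences, with norm at most $C\sqrt{\epsilon_*}\sqrt{\epsilon\epsilon_\mu}$.
- The second is also such a sum, with norm at most $C\sigma\sqrt{\eta/\gamma}\,\epsilon_\mu$. This suffices because $\sigma\mu\le\nu\mu_*$.
- In the third, the conditionally centered part has norm at most $C\eta\mu\sqrt{\epsilon\epsilon_\mu}$. This suffices because $\sqrt{\eta\gamma}\,\mu\le\min(\mu,\gamma)\le\mu_*$. The conditional means are $\bar\eta^2m_t^T\ell_{t-1}$, with $m_t$ deterministic and $\|m_t\|\le C\varrho^{n-t}\nu\mu$. They contribute at most $C(\eta/\gamma)\nu\mu\sqrt{\epsilon_*}$.

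Each bound is at most $C\sqrt{\epsilon\epsilon_\mu\epsilon_*}$. ∎

The next lemma combines contraction in the second exterior power [2] with the lower bound on $\|B_nu_0\|$ used in [10].

**Lemma A.3 (Forgetting the start).** *With probability at least $1-C(\epsilon+\beta_n+\pi_n)$,*

$$\sin(\hat v_1,v_1+z_n)\le\theta_0=\beta_n^3\eta f/\sqrt{\epsilon_\mu}.$$

*Proof.* Chebyshev's and Markov's inequalities show that, outside an event of probability $C\epsilon$, both $|\bar\eta\sum b_t|$ and $\bar\eta^2\sum b_t^2$ are at most $n\eta\gamma/40$. We have $\log(1+u)\ge u-u^2$ for $u\ge-1/2$. On $\mathcal E_0$, (A.1) then gives

$$c_n=v_1^TB_nv_1\ge\exp\{n\eta(\lambda_1-\epsilon\gamma-\gamma/20)\}.$$

For orthonormal $x,y$,

$$\mathbb E\|(I+\eta A)x\|^2\|(I+\eta A)y\|^2\le1+2\eta(\lambda_1+\lambda_2)+C\eta^2\nu^2.$$

This bounds the mean squared expansion of area in one step. Hence

$$\mathbb E\|B_nu_0\wedge B_nv_1\|^2\le\exp\{n\eta(2\lambda_1+2\lambda_2+C\epsilon\gamma)\}.$$

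Outside a further event of probability $\beta_n^2$, we therefore have $\|B_nu_0\wedge B_nv_1\|\le c_n^2e^{-5n\eta\gamma/6}/\beta_n$.

Let $y=B_n^Tv_1/\|B_n^Tv_1\|$. Then $\|B_nv_1\|\ge c_n$ and $\|B_nu_0\|\ge|v_1^TB_nu_0|\ge c_n|y^Tu_0|$. Since $u_0$ is independent of $y$,

$$P\big(|y^Tu_0|\le x/\sqrt d\big)\le Cx.\tag{A.8}$$

Take $x=\beta_n$. The sine of the angle between $B_nu_0$ and $B_nv_1$ is then at most $\sqrt d\,e^{-5n\eta\gamma/6}/\beta_n^2=\theta_0$. ∎

### A.3 Proof of Corollary 1

Following [15], we work in $\bigwedge^k\mathbb R^d$. Let $\iota_X$ be the interior product, and put $\mathbf A=\iota_X^*\iota_X$. Then

$$\textstyle\bigwedge^k(I+\eta XX^T)=I+\eta\mathbf A,\qquad \mathbf A^2=\|X\|^2\mathbf A.$$

So the wedge of the columns of $U_t$ follows the rank-one algorithm for $\mathbf A$. The mean of $\mathbf A$ has leading eigenvector $v=v_1\wedge\dots\wedge v_k$ and gap $\lambda_k-\lambda_{k+1}$. The component of $\mathbf Av$ orthogonal to $v$ has coordinates $\xi_{ij}$, along eigenvectors with gaps $\lambda_i-\lambda_j$. This identifies $\mathbb V$ and $\mu$.

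For a unit vector $w$, we have $\langle w,\mathbf Aw\rangle=X^T\Gamma_wX$, where $\Gamma_w\succeq0$ has trace $k$. Diagonalizing $\Gamma_w$ and applying Minkowski's inequality bounds the moment parameters of $\mathbf A$ by $k\sigma$ and $\sqrt k\,\nu_p$.

The initialization enters the proof only through (A.8). Here $y$ is decomposable. By rotation invariance, $\langle y,u_0\rangle^2$ has Wilks's law: it is a product of independent variables $\mathsf B_j\sim\mathrm{Beta}(j/2,(d-k)/2)$, for $1\le j\le k$. We have $P(d\mathsf B_1\le x^2)\le Cx$, and $\mathbb E(d\mathsf B_j)^{-1/2}\le C$ for $j\ge2$. So (A.8) holds with $d^k$ in place of $d$, and with a constant depending on $k$.

If $\phi_j$ are the principal angles, the angle $\phi$ between the wedges satisfies $\cos\phi=\prod_j\cos\phi_j$. Therefore $\sin^2\phi\le\sum_j\sin^2\phi_j\le\tan^2\phi$, and the proof of Theorem 1 applies. ∎

## B Gaussian approximation of a perturbed squared norm

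Let $\|V\|_F=1$, and use coordinates in which $V=\operatorname{diag}(\theta_1\ge\theta_2\ge\cdots)$. Call $V$ *spiky* if $\theta_1\ge1/2$. Let $\mathsf P$ be the projection on the first coordinate if $V$ is spiky, and let $\mathsf P=0$ otherwise. Put $\Pi=I-\mathsf P$, $V'=\Pi V\Pi$ and $f'=\|V'\|_F$.

For a level $r\in\mathbb R$ and $0<s\le1$, define

$$g=\begin{cases}\big((r-\operatorname{tr}V')_++f'+s^2\big)^{1/2}&\text{if }V\text{ is spiky},\\ 1&\text{otherwise},\end{cases}\qquad h=sg.$$

In both cases $g\ge s$ and $g\ge\sqrt{f'}$.

### B.1 Supporting lemmas

For independent standard normal $\mathcal N_j$, the density of $\sum_j\theta_j\mathcal N_j^2$ is at most

$$C\Big(\sum_{j\ge1}\theta_j^2\cdot\sum_{j\ge2}\theta_j^2\Big)^{-1/4}\tag{B.1}$$

by [1, 7]. Thus the density of $\|Z\|^2$ is at most $C/\sqrt{f'}$. In the spiky case, $Z_1^2$ gives mass at most $C\sqrt x$ to any interval of length $x$. Part (a) of the next lemma is a variant of the Gaussian comparisons in [7, 12].

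**Lemma B.1.** *(a) If $\tilde Z\sim N(0,\tilde V)$, then $d_K(\|Z\|^2,\|\tilde Z\|^2)\le C\,\mathsf d(V,\tilde V)^{1/2}$.*

*(b) $P(|\,\|Z\|^2-r|\le h)\le Cs$.*

*Proof.* (a) Write $\mathsf d=\mathsf d(V,\tilde V)$, which we may assume small. Couple the two variables through their ordered eigenvalues. By the Hoffman–Wielandt inequality, their difference has $L^2$ norm at most $2\mathsf d$.

If $V$ is not spiky, use the bounded density and Markov's inequality. If it is spiky, changing the first eigenvalue costs $O(\mathsf d)$ in total variation. The remaining difference $R$ is independent of $\mathcal N_1$, so it costs at most $C\mathbb E|R|^{1/2}\le C\sqrt{\mathsf d}$.

(b) Only the spiky case needs proof. Put $u=r-\operatorname{tr}V'$. If $u\le16(f'+s^2)$, then $h\le5s(\sqrt{f'}+s)$, and the probability is at most $C\min(\sqrt h,h/\sqrt{f'})\le Cs$.

Otherwise $g^2\asymp u$ and $h\le0.3u$. Let $W'=\|\Pi Z\|^2$. On the event $W'\le\operatorname{tr}V'+u/2$, the window requires $Z_1^2\ge u/5$. There the density of $Z_1^2$ is at most $C/\sqrt u$.

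On the complementary event, tilt the measure by $e^{W'/(4f')}$. We have $\mathbb Ee^{(W'-\operatorname{tr}V')/(4f')}\le C$, and the tilted variances are at least $\theta_j$. By (B.1), this event contributes at most $Ce^{-u/(8f')}h/\sqrt{f'}\le Ch/\sqrt u$. Both contributions are at most $Cs$. ∎

The next lemma follows Esseen's argument for concentration functions [4].

**Lemma B.2.** *Let $Q$ be a nonnegative quadratic form, and let $\zeta_i$ be independent and centered. Suppose that $Q(\zeta_i)\le\lambda$, where $\lambda\ge1$. With $\Lambda=\sum_i\mathbb EQ(\zeta_i)$,*

$$\sup_a\mathbb E\Big(1+Q\big(a+\textstyle\sum_i\zeta_i\big)\Big)^{-1}\le C\sqrt{\lambda/\Lambda}.$$

*Proof.* Replacing $Q$ by $Q/\lambda$, we may assume $\lambda=1$. For $u>0$, write $e^{-uQ(x)}=\mathbb Ee^{\mathrm i\langle w,x\rangle}$, with $w$ Gaussian. Let $\tilde\zeta_i$ be the difference of two independent copies of $\zeta_i$. Then

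$$\mathbb Ee^{-uQ(a+\sum\zeta_i)}\le\mathbb E_w\exp\Big(-\tfrac12\sum_i\mathbb E_\zeta(1-\cos\langle w,\tilde\zeta_i\rangle)\Big).$$

Apply Jensen's inequality for the probability measure $\sum_iQ(x)P(\tilde\zeta_i\in dx)/(2\Lambda)$. The right side is at most

$$\sup_{0<b\le4}\mathbb E\exp\big(-\Lambda(1-\cos(\sqrt{2ub}\,\mathcal N))/b\big)\le\frac{C(1+\sqrt u)}{\sqrt{u\Lambda}}.$$

The last inequality follows from $1-\cos y\ge c\operatorname{dist}(y,2\pi\mathbb Z)^2$, by summing over periods. Now integrate against $e^{-u}du$. ∎

### B.2 Proof of Proposition 1

Let $s$ be the quantity in brackets, which we may assume small.

**Step 1: truncation.** Replace $\zeta_i$ by the centered version of $\zeta_i\mathbf 1\{\|\zeta_i\|\le s\}$, and call the new sum $\tilde S$. Outside an event of probability $L_5/s^5\le s$, we have $S=\tilde S+m$. Here $m$ is deterministic and $\|m\|\le L_5/s^4\le s^2$. Under the alternative hypothesis $L_4\le s^5$, use $L_4/s^4$ and $L_4/s^3$ instead.

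The term $2\langle\tilde S,m\rangle+\|m\|^2$ can be absorbed into $R_1$. The covariance decreases by a positive semidefinite matrix of trace at most $2L_4/s^2\le2s^2$, and Lemma B.1(a) handles this change. After rescaling, and enlarging $s$ by a constant factor, we may assume

$$\|\zeta_i\|\le s,\qquad L_4\le s^4,\qquad \|R_1\|_2\le s^2,\qquad \|R_0\|_1\le s^2,\qquad \theta_1\|R_0\|_1\le s^3.$$

**Step 2: interpolation.** Fix $r$. Let $\varphi$ be one of two fixed smooth functions, which bound $\mathbf 1_{(-\infty,0]}$ from above and below and agree with it outside $[-1,1]$. Put $H(x)=\varphi((\|x\|^2-r)/h)$. We claim that

$$|\mathbb EH(S)-\mathbb EH(Z)|\le Cs.\tag{B.2}$$

By Lemma B.1(b), this implies $d_K(\|S\|^2,\|Z\|^2)\le Cs$.

We use Slepian interpolation with leave-one-out expansions, as in [3]. Put $H_\tau(x)=\mathbb EH(x+\sqrt\tau Z)$, and from now on let $x=\sqrt{1-\tau}\,S$. Then

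$$\frac d{d\tau}\mathbb EH_\tau(x)=\tfrac12\mathbb E\big[\operatorname{tr}(V\nabla^2H_\tau(x))-(1-\tau)^{-1/2}S^T\nabla H_\tau(x)\big].$$

Let $\alpha_i,\alpha_i'$ be fresh independent copies of $\zeta_i$, and let $\vartheta$ be independent and uniform on $[0,1]$. Put $x_i=\sqrt{1-\tau}\,(S-\zeta_i+\vartheta\alpha_i)$. Expand the $i$th summand of each term around $\sqrt{1-\tau}\,(S-\zeta_i)$. The second-order terms cancel, which leaves

$$|\mathbb EH(S)-\mathbb EH(Z)|\le\int_0^1\sum_i\sum_{b\in\{\alpha_i,\alpha_i'\}}\mathbb E\big|\nabla^3H_\tau(x_i)[\alpha_i,b,b]\big|\,d\tau.\tag{B.3}$$

We split each third derivative into its value at $[\mathsf P\alpha_i,\mathsf Pb,\mathsf Pb]$ and the rest.

**Step 3: the dominant coordinate.** The first part is zero unless $V$ is spiky. For fixed $w$, the third derivative of $y\mapsto\varphi((y^2+w-r)/h)$ is at most $C((r-w)_++h)^{3/2}/h^3$. After Gaussian smoothing with variance $\tau\theta_1$, it is also at most $C\tau^{-3/2}$.

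Take $w=\|\Pi(x_i+\sqrt\tau Z)\|^2$, and condition on $(\alpha_i,\alpha_i',\vartheta)$. The vector inside the norm is a fixed vector of norm at most $s$ plus a centered independent sum. The covariance of that sum is $V'$ minus a positive semidefinite matrix of trace at most $s^2$. The squared norm of a centered independent sum has variance at most $2\|\mathrm{Cov}\|_F^2+L_4$. Hence $\|w-\operatorname{tr}V'\|_2\le C(f'+s^2)$.

Since $h\le g^2$, it follows that

$$\mathbb E\big[\,|\partial_1^3H_\tau(x_i)|\;\big|\;\alpha_i,\alpha_i',\vartheta\big]\le C\min(\tau^{-3/2},s^{-3}).$$

The integral of this bound over $\tau$ is $O(1/s)$. Also $\sum_i\mathbb E|\zeta_{i1}|^3\le\sqrt{\theta_1L_4}\le s^2$. So this part of (B.3) is at most $Cs$.

**Step 4: the remaining terms.** Put $\lambda=1+|t|h$, so that $|t|s^2\le\lambda$. By Fourier inversion, $\nabla^3H_\tau=\int\nabla^3u_t\,m(t)\,dt$, where $|m(t)|\le C_N|t|^{-1}\lambda^{-N}$ for every $N$, and

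$$u_t(y)=\mathbb Ee^{\mathrm it\|y+\sqrt\tau Z\|^2}=\det(I-2\mathrm it\tau V)^{-1/2}e^{y^TKy},\qquad K=\mathrm it(I-2\mathrm it\tau V)^{-1}.$$

In this step, $\lesssim$ hides a factor $C\lambda^C$. Define

$$Q(y)=-\operatorname{Re}\,y^TKy=2\tau\sum_j\theta_j|K_{jj}|^2y_j^2,\qquad \mathcal J=(1+t^2\tau^2)^{-1/4}(1+Q(x))^{-1}.$$

Since $\|V\|_F=1$, the determinant factor has modulus at most $(1+t^2\tau^2)^{-1/4}$. Since $\|K\|\le|t|$, we have $Q(x_i-x)\le4\lambda$. Therefore

$$|u_t(x_i)|\lesssim(1+Q(x))^{-2}\mathcal J.$$

We next show that the indices can be split into sets $I_1,I_2$, depending on $t$ and $\tau$, such that

$$\mathbb E[\mathcal J\mid\zeta_i,\ i\in I_j]\lesssim\omega:=\min\Big(1,\frac1{|t|\sqrt\tau}\Big)+|t|^{-1/2},\qquad j=1,2.\tag{B.4}$$

For $\tau\ge1/2$, the first factor of $\mathcal J$ suffices. For $\tau<1/2$, the numbers $\mathbb EQ(\sqrt{1-\tau}\,\zeta_i)$ are each at most $\lambda$, and their sum is at least $t^2\tau/(1+4t^2\tau^2)$. Split them into two sets whose sums differ by at most $\lambda$, and apply Lemma B.2. This gives

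$$\mathbb E[\mathcal J\mid\zeta_i,\ i\in I_j]\lesssim\frac{(1+t^2\tau^2)^{1/4}}{|t|\sqrt\tau}.$$

Together with $\mathcal J\le1$, this proves (B.4).

Now set $\kappa_i=|t|(\|\zeta_i\|^2+\|\alpha_i\|^2+\|\alpha_i'\|^2)$, which is at most $3\lambda$, and

$$Y_i'=\sum_{b\in\{\alpha_i,\alpha_i'\}}|(\Pi b)^TKx|,\qquad Y_i=Y_i'+\sum_{b\in\{\alpha_i,\alpha_i'\}}|(\mathsf Pb)^TKx|.$$

Direct differentiation gives

$$\frac{\nabla^3u_t(y)[a,b,b]}{u_t(y)}=8(a^TKy)(b^TKy)^2+8(a^TKb)(b^TKy)+4(b^TKb)(a^TKy).$$

Replacing $y=x_i$ by $x$ changes each linear factor by $O(\kappa_i)$. After subtracting the part treated in Step 3, the remainder is therefore

$$\lesssim(1+Q(x))^{-2}\mathcal J\,\big(Y_i'Y_i^2+\kappa_iY_i^2+\kappa_iY_i+\kappa_i^2\big).\tag{B.5}$$

Write $[G]=\sum_i\mathbb E[G_i(1+Q(x))^{-2}\mathcal J]$. We claim that

$$[\kappa^2]\lesssim\omega t^2s^4,\qquad [Y^2]\lesssim\omega/\tau,\qquad [Y'^2]\lesssim\omega t^2f'^2,\qquad [Y^4]\lesssim\omega s^4t^2/\tau.\tag{B.6}$$

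- For the first bound, apply (B.4) with the set containing $i$.
- For the second, averaging over the fresh copies gives $\sum_i\mathbb E[Y_i^2\mid S]\le CQ(x)/\tau$.
- For the third, the same average gives $\sum_i\mathbb E[Y_i'^2\mid S]\le Ct^2S^TV'S$. Write $S=S_{I_1}+S_{I_2}$, and apply (B.4) to each piece. Each piece satisfies $\mathbb ES_{I_j}^TV'S_{I_j}\le f'^2$.
- For the fourth, split the coordinates according to whether $\theta_j>\theta_*:=1/(|t|\sqrt\tau)$. For a fixed vector $a$, the coordinates above the threshold satisfy $|a^TKx_{\rm hi}|^4\le\|a\|^4Q(x)^2t^2/\tau$. For those below it, again write $S=S_{I_1}+S_{I_2}$ and use (B.4), together with
$$\mathbb E|a^TKS_{I_j,\rm lo}|^4\le C\|a\|^4t^4(\theta_*^2+L_4)\lesssim\|a\|^4t^2/\tau.$$
Then sum over $i$, using $\sum_i\mathbb E\|\alpha_i\|^4\le s^4$.

Since $Y'\le Y$, the two middle bounds in (B.6) give $[Y'^2]\lesssim\omega|t|f'\tau^{-1/2}$. By Cauchy–Schwarz, the expectation of (B.5), summed over $i$, is

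$$\lesssim\omega\,s^2|t|\,\tau^{-3/4}\big(1+\sqrt{|t|f'}\big).$$

Moreover, $\int_0^1\omega\,\tau^{-3/4}d\tau\le C|t|^{-1/2}$. Integrating against $|m(t)|$, with $N$ large, gives

$$Cs^2\big(h^{-1/2}+\sqrt{f'}/h\big)\le Cs.$$

This proves (B.2).

**Step 5: the remainders.** Put $W=\|S\|^2$. Adding $R_0+R_1$ changes $P(W\le r)$ by at most

$$P(|W-r|\le2h)+P(|R_0|>h)+P(|R_1|>h,\ W\le r+2|R_1|).$$

The first term is at most $Cs$, by (B.2) and Lemma B.1(b) with $2s$ in place of $s$. If $V$ is not spiky, then $h=s$ and Markov's inequality handles the other two terms. If $V$ is spiky, the second term is at most $2s^3/h\le2s$, and only the third remains.

Split the indices into six classes, each contributing at least $1/13$ to $\operatorname{Var}(S_1)$. This is possible because each summand contributes at most $s^2$. By Lemma B.2, for $y\ge s$, the conditional probability of $|S_1|\le y$ given any five classes is at most $Cy$.

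By Section 2.1,

$$R_1=\sum_{|J|\le3}R_J,\qquad \operatorname{tr}V'-\|\Pi S\|^2=\sum_{|J'|\le2}G_{J'},$$

where $\|R_J\|_2\le s^2$ and $\|G_{J'}\|_2\le C(f'+s^2)\le Cg^2$. On the event in question, the terms of largest modulus satisfy

$$|R_J|\ge ch,\qquad S_1^2\le C\big(g^2+|G_{J'}|+|R_J|\big).$$

For each of the boundedly many pairs $(J,J')$, some class lies outside $J\cup J'$. Condition on the other five classes. The probability for this pair is then at most

$$\frac Ch\,\mathbb E\big[|R_J|(g+|G_{J'}|^{1/2})\big]+C\,\mathbb E|R_J|^{1/2}\le C(s^2g/h+s)\le Cs.\qquad∎$$

## C Consistency of the online bootstrap

*Proof of Theorem 2.* We may assume that $\delta,\beta_n,\pi_n\le c$. Unconditionally, the $A_t^*$ are IID and positive semidefinite with mean $\Sigma$. Their moment parameters and $f$ are within a factor two of those of $A_t$. So Section A applies to both runs, and we mark the second with a star.

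The last bound in Lemma A.2 also holds for $\langle\ell_n^*,q_n\rangle$ and $\langle\ell_n,q_n^*\rangle$. Its proof uses only the moment bounds and the independence of step $t$ from the past.

For $z,z^*\perp v_1$,

$$\sin^2(v_1+z,v_1+z^*)=\frac{\|z-z^*\|^2+\|z\wedge z^*\|^2}{(1+\|z\|^2)(1+\|z^*\|^2)}.$$

As in Section A.1, on $\mathcal E\cap\mathcal E^*$ we obtain

$$T^*/\eta=\Big\|\sum_t\varepsilon_t\zeta_t\Big\|^2+R_1^*+R_0^*,\qquad R_1^*=2\langle\ell_n^*-\ell_n,\ q_n^*-q_n\rangle/\eta.$$

The remainders satisfy (A.2). Given the data, $R_1^*$ is a polynomial of degree at most three in the signs.

The conditional covariance of the sum is $\hat V=\sum_t\zeta_t\zeta_t^T$. Put $\hat{\mathsf d}=\mathsf d(\hat V,V_n)$. Independence and (A.4) give $\mathbb E\hat{\mathsf d}\le2\sqrt{L_4}\le C\delta f$. Thus $\hat{\mathsf d}\le f/4$ outside an event of probability $C\delta$.

When $\hat{\mathsf d}\le f/4$, apply Proposition 1 under $P^*$, and then Lemma B.1(a) to pass from $\hat V$ to $\mathbb V$. Take expectations. By Jensen's inequality and (A.2)–(A.4), every term but one is $O(\sqrt\delta+\beta_n)$. For the remaining term, use $\|\hat V\|\le\|V_n\|+\hat{\mathsf d}$, Hölder's inequality and (A.5):

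$$\mathbb E\big(\|\hat V\|\,\mathbb E^*|R_0^*|\big)^{1/3}\le\big((\|V_n\|+\mathbb E\hat{\mathsf d})\,\mathbb E|R_0^*|\big)^{1/3}\le C(\delta^{2/3}+\beta_n)f^{2/3}.$$

The conditional probability of $(\mathcal E\cap\mathcal E^*)^c$ has expectation $O(\epsilon+\beta_n+\pi_n)$. Theorem 1 and the triangle inequality complete the proof. The embedding of Section A.3 gives the rank-$k$ statement. ∎

## D Proof of Theorem 3

### D.1 The rate

The construction uses the edge singularity of the $\chi_1^2$ density, in the spirit of the examples in [9].

Let $K=\lceil\eta^{-4}\rceil$. Take independent uniform signs $\mathsf s,\mathsf s',\mathsf s''$, an index $J$ uniform on $\{1,\dots,K\}$, and $\mathsf b$ uniform on $\{0,2m\}$. Set

$$X=(\sqrt2\,\mathsf s,\ \mathsf s',\ y),\qquad y=\sqrt{\mathsf b}\,\mathsf s''\mathbf e_J\in\mathbb R^K.$$

With $m_0=m/(2-m/K)$,

$$\Sigma=\operatorname{diag}(2,1,(m/K)I_K),\qquad \mathbb V=\operatorname{diag}(1,(m_0/K)I_K).$$

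We have $f\asymp1$ and $1\le\sigma\le C(1+mK^{-1/5})\le C$. Also $\nu^2\asymp\mu^2\asymp m$. Hence $\delta\asymp m\sqrt\eta$ and $\Delta\asymp\delta^2$. The assumptions on $n$ give $\beta_n\le\eta$ and, with $p=5$, $\pi_n\le C\eta^{3/4}$. Theorem 1 now gives the upper bound.

For the lower bound, note that the indices $J_t$ are distinct with probability at least $1-n^2/K\ge1-\eta$. Let $\varrho_2$ be the eigenvalue of $D$ on the last $K$ coordinates. When the indices are distinct,

$$\|S\|^2=S_1^2+G,\qquad G=\frac{2\bar\eta^2}\eta\sum_t\varrho_2^{2(n-t)}\mathsf b_t.$$

Here $S_1$ is a sum of independent signs with weights $O(\sqrt\eta)$ and variance of order one. The variable $G$ is independent of $S_1$. It has mean $m_0+O(m\eta)$ and standard deviation of order $\delta$. The scalar Berry–Esseen theorem, applied to each, gives

$$P(S_1^2\le\delta,\ G\le m_0-3\delta)\ge c\sqrt\delta-C\delta.$$

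In this example $a_t=0$. Let $\ell_{t,1}$ be the first coordinate of $\ell_t$, and let $\ell_t'$ collect the last $K$ coordinates. When the indices are distinct,

$$F_t\ell_{t-1}=\big(0,\ \mathsf s_t'\ell_{t-1,1}\,y_t-(m/K)\ell_{t-1}'\big).$$

Since $\|\ell_t\|\le C\sqrt m$ surely, it follows that

$$\langle\ell_n,q_n\rangle=\sqrt2\,\bar\eta^2\sum_t\varrho_2^{2(n-t)}\mathsf s_t\mathsf s_t'\mathsf b_t\,\ell_{t-1,1}+O(m^2/K).$$

The martingale term has $L^2$ norm $O(m\eta^2)$. On this event, $R_1$ therefore has $L^1$ norm $O(m\eta)=O(\delta^2)$. By (A.2), $\|R_0\|_1=O(\delta^2)$ as well. Markov's inequality and $P(\mathcal E^c)\le C\delta$ give

$$P(T/\eta\le m_0-\delta)\ge c\sqrt\delta-C\delta.$$

The last $K$ coordinates of $Z$ have squared norm with mean $m_0$ and variance at most $2m^2/K$. By Chebyshev's inequality, $P(\|Z\|^2\le m_0-\delta)\le C\eta^3$. Since $\delta$ is below a small constant, the two probabilities differ by at least $c\sqrt\delta$. ∎

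### D.2 The threshold

Here $\gamma=1$, $\mathbb V=I_{d-1}$, $\sigma\asymp1$ and $\mu^2\asymp\nu^2\asymp\nu_8^2\asymp d$. Thus $\delta\asymp\eta d^{3/2}+\sqrt{\eta d}$, and Theorem 1 gives sufficiency.

For necessity, note that the lemmas of Section A apply because $\epsilon\asymp\eta d\to0$. Write $X_t=(x_t,y_t)$, with $x_t$ the first coordinate, and omit the index $t-1$ on $z$. Then

$$\psi_t=y_t(x_t+y_t^T\bar z)-(1+\varrho b_t)\bar z,\qquad \mathbb E_{t-1}\|\psi_t\|^2=(d-1)(2+\|\bar z\|^2)+O(1).$$

For each fixed $p$, the conditional $L^p$ norms of $\|\psi_t\|$, $z^T\psi_t$ and $b_t$ are $O(\sqrt d)$, $O(\|z\|)$ and $O(1)$, respectively.

Let $Y_t=\|z_t\|^2$. Expand $\|\varrho z+\bar\eta\psi_t+N_t\|^2$ using (A.7), and recall that $N_t$ is parallel to $\psi_t$. This gives

$$Y_t=\big(1-\bar\eta(2-\bar\eta d)\big)Y_{t-1}+2\bar\eta^2(d-1)+M_t+G_t,$$

where $M_t$ is a martingale difference and $|G_t|\le C\eta^2(1+\|z\|+d\|z\|^4)$. By Lemma A.1, $\|z\|_8\le C\sqrt{\eta d}$. Hence

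$$\|M_t\|_2\le C\eta\sqrt{\eta d},\qquad \|G_t\|_2\le C\eta^2(1+\eta^2d^3).$$

The deterministic part of the recursion has fixed point

$$\frac{2\bar\eta(d-1)}{2-\bar\eta d}=\eta d+\big(\tfrac12+o(1)\big)\eta^2d^2+O(\eta).$$

Its transient is $o(\eta)$, because $\beta_n\to0$. Solving the recursion gives

$$Y_n=\eta d+\big(\tfrac12+o_P(1)\big)\eta^2d^2+\eta\sqrt d\,\big(\Xi+o_P(1)\big),$$

where $\mathbb E\Xi=0$ and $\mathbb E\Xi^2\le C$.

By Lemma A.3, $T=Y_n/(1+Y_n)+o_P(\eta\sqrt d)$. Also $Y_n/(1+Y_n)=Y_n-(1+o_P(1))\eta^2d^2$. Therefore

$$\frac{T/\eta-d}{\sqrt d}=\Xi-\big(\tfrac12+o_P(1)\big)\eta d^{3/2}+o_P(1).$$

Suppose that $d_K(T/\eta,\chi^2_{d-1})\to0$. Then the left side converges in law to $N(0,2)$, and tightness forces $\eta d^{3/2}$ to be bounded. Along any subsequence on which $\eta d^{3/2}\to a$, the variable $\Xi$ converges in law to $N(a/2,2)$. Since $\Xi$ is centered and uniformly integrable, $a=0$. ∎
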